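# Subtracting one from existential counting functions: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arenas, Muñoz and Riveros proved that the counting class ΣQSO(Σ₁[FO]) is closed under sum, product and subtraction by one, is contained in TotP, and contains only functions with an FPRAS. We give a short, self-contained proof. The hard part, subtraction by one, reduces to one quantifier elimination and one formula, which keeps the solutions that have a smaller solution. The argument introduces no universal quantifier, so it also applies to ΣQSO(Σ₁). This refutes the same authors' conjecture that ΣQSO(Σ₁) is not closed under subtraction by one.

## 1. Statement and background

### Definitions

Fix a finite relational signature containing $<$. Structures $\mathfrak A$ have a finite nonempty domain $A$, linearly ordered by $<$. Formulas may use element variables $x,y,\dots$ and relation variables $X,Y,\dots$. The letters $v,w$ denote variables of either kind.

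An *input formula* is a first-order formula over the signature, with equality and $\top$, that contains no relation variable. A *$\Sigma_1[\mathrm{FO}]$-formula* has the form $\exists\bar y\,\psi$, where $\bar y$ is a list of element variables and $\psi$ is a Boolean combination of input formulas and atoms $X(\bar t)$. Here $\bar t$ is a tuple of element variables. If all the input formulas used are atomic, the formula is a *$\Sigma_1$-formula*.

Throughout, $\mathcal L$ is either $\Sigma_1[\mathrm{FO}]$ or $\Sigma_1$. Up to equivalence, $\mathcal L$ is closed under $\wedge$, $\vee$ and $\exists x$: rename bound variables and move the existential quantifiers to the front. An empty conjunction is true and an empty disjunction is false.

The expressions of $\Sigma\mathrm{QSO}(\mathcal L)$ are given by
$$
\alpha ::= \varphi \mid s \mid \alpha+\alpha \mid \alpha\cdot\alpha \mid \Sigma v.\,\alpha
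\qquad(\varphi\in\mathcal L,\ s\in\mathbb N).
$$
A formula $\varphi$ has value 1 if it is true and 0 otherwise, and $\Sigma v$ sums over all values of $v$. An expression without free variables defines a function from structures to $\mathbb N$. We also write $\Sigma\mathrm{QSO}(\mathcal L)$ for the class of these functions.

*Subtraction by one* sends $f$ to $\max(f-1,0)$. A function $f$ is in *TotP* if some polynomial-time nondeterministic machine has exactly $f(\mathfrak A)+1$ runs on input $\mathfrak A$. An *FPRAS* for $f$ is a randomized algorithm that takes $\mathfrak A$ and $\varepsilon\in(0,1)$ and runs in time polynomial in $|A|$ and $1/\varepsilon$. With probability at least $3/4$, it must return a natural number within $\varepsilon f(\mathfrak A)$ of $f(\mathfrak A)$.

> **Theorem.** Let $\mathcal L$ be $\Sigma_1[\mathrm{FO}]$ or $\Sigma_1$.
>
> **(a)** $\Sigma\mathrm{QSO}(\mathcal L)$ is closed under sum and product.
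>
> **(b)** $\Sigma\mathrm{QSO}(\mathcal L)$ is closed under subtraction by one.
>
> **(c)** Every function in $\Sigma\mathrm{QSO}(\mathcal L)$ is in TotP and has an FPRAS.

### What was known

For $\mathcal L=\Sigma_1[\mathrm{FO}]$ this is Theorem 5.9 of Arenas, Muñoz and Riveros [1], the main technical result of that paper. For $\mathcal L=\Sigma_1$ they proved (a) and (c) and conjectured that (b) is false [1, §5.2]. They introduced $\Sigma_1[\mathrm{FO}]$ in order to obtain (b). Later work [2, 3] builds on their framework, but I know of no other proof of (b) and no resolution of the conjecture.

The proof of (b) in [1] takes several pages. It passes to disjunctive normal form, separates the summed element variables from the relation variables, splits into cases over all weak orderings of the element variables, and discards inconsistent cases. It then uses a universally quantified formula to identify a minimal witness for each disjunct. Two chains of guards, one over disjuncts and one over summands, are needed to remove only one witness in total.

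### What is new

We order relations as binary numbers and observe that $\mathcal L$ is closed under the quantifier "there is a relation smaller than $X$" (Lemma 2). This replaces all the constructions just listed. The least solution never has to be identified, and the Boolean structure of the formula is never examined. Part (b) for $\Sigma_1$ is new and needs no additional argument.

Several ingredients are known:

- Lemma 1, the use of small witnesses, and the "smaller solution" device for formulas *without* relation variables are in [1].
- The half of Lemma 2 that does not involve the order is folklore.
- Part (c) uses the reduction to DNF counting of Saluja, Subrahmanyam and Thakur [6], the branching argument of Pagourtzis and Zachos [5], and the estimator of Karp and Luby [4].

Everything we use is proved below.

## 2. Sums and products

A *block* is an expression $\Sigma\bar v.\,\varphi$, where $\varphi\in\mathcal L$ and $\bar v$ is a possibly empty list of distinct variables.

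**Lemma 1.** *Every expression is equivalent to a finite sum of blocks.*

*Proof.* Use induction on the expression, renaming bound variables apart. A formula is a block. The constant 0 is $\neg\top$, and a positive constant is $\top+\dots+\top$. Both $\Sigma v$ and multiplication distribute over $+$. Finally,
$$
(\Sigma\bar v.\,\varphi)\cdot(\Sigma\bar w.\,\varphi')=\Sigma\bar v.\,\Sigma\bar w.\,(\varphi\wedge\varphi').\qquad\square
$$

Part (a) is immediate from the grammar. Lemma 1 shows that it remains true if the product is left out of the grammar, as it is in places in [1, §5].

## 3. Subtraction by one

We first put a linear order $\prec$ on the possible values of each variable. On elements, $\prec$ is $<$. Tuples of elements are compared lexicographically; this order is also written $<$ and is definable without quantifiers.

For distinct relations $S,X$ of the same arity, put $S\prec X$ if the greatest tuple on which they differ belongs to $X$. This is the usual order on binary numbers with one digit per tuple. In particular it is linear, and $S\subseteq Y$ implies $S\preceq Y$. Moreover,
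$$
S\prec X\iff\text{there is }\bar u\in X\text{ such that each }\bar t\in S\text{ satisfies }\ \bar t<\bar u\ \text{ or }\ (\bar u<\bar t\text{ and }\bar t\in X).\tag{1}
$$
From left to right, take the greatest tuple on which $S$ and $X$ differ. Conversely, a tuple $\bar u$ as in (1) lies in $X\setminus S$ and exceeds every tuple of $S\setminus X$, so $S\prec X$.

**Lemma 2.** *Let $\varphi\in\mathcal L$, with any free variables, and let $v,w$ be distinct variables of the same kind and arity. Then $\exists w\,\varphi$ and $\exists w\,(w\prec v\wedge\varphi)$ are equivalent to $\mathcal L$-formulas.*

*Proof.* For element variables this is immediate. So let $v=X$ and $w=Y$ be relation variables, and write $\varphi=\exists\bar y\,\psi$. Let $Y(\bar t_1),\dots,Y(\bar t_k)$ be the atoms of $\psi$ that mention $Y$. By the definition of $\mathcal L$, none of them lies under a quantifier of $\psi$.

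For $I\subseteq\{1,\dots,k\}$, let $S_I=\{\bar t_i:i\in I\}$. This relation depends on the values of the element variables. Let $\psi_I$ be $\psi$ with each $Y(\bar t_j)$ replaced by $\bigvee_{i\in I}\bar t_j=\bar t_i$. With $\bar u$ fresh, let
$$
\lambda_I:=\exists\bar u\,\Big(X(\bar u)\wedge\bigwedge_{i\in I}\big(\bar t_i<\bar u\ \vee\ (\bar u<\bar t_i\wedge X(\bar t_i))\big)\Big).
$$
Both formulas are in $\mathcal L$. The formula $\psi_I$ says that $\psi$ holds when $Y=S_I$, and by (1) the formula $\lambda_I$ says that $S_I\prec X$. It therefore suffices to show that
$$
\exists Y\,\varphi\ \equiv\ \exists\bar y\bigvee_I\psi_I,
\qquad\qquad
\exists Y\,(Y\prec X\wedge\varphi)\ \equiv\ \exists\bar y\bigvee_I(\lambda_I\wedge\psi_I).
$$

From right to left, take $Y=S_I$. From left to right, fix witnesses $Y$ and $\bar y$, and take $I=\{i:\bar t_i\in Y\}$. Then $S_I$ agrees with $Y$ on $\bar t_1,\dots,\bar t_k$, so $\psi_I$ holds. Also $S_I\subseteq Y$, so $Y\prec X$ implies $S_I\prec X$. $\square$

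**Proof of (b).** By Lemma 1, write
$$
f=\sum_{i=1}^r\ \Sigma\bar v_i.\,\varphi_i(\bar v_i).\tag{2}
$$
A *solution* in $\mathfrak A$ is a pair $(i,\bar a)$ with $\mathfrak A\models\varphi_i(\bar a)$. There are exactly $f(\mathfrak A)$ solutions. Order them first by $i$ and then lexicographically by $\bar a$, using $\prec$ in each coordinate.

For a block $\Sigma v_1\cdots\Sigma v_m.\,\varphi$, take fresh variables $w_1,\dots,w_m$ and put
$$
\varphi^{\prec}:=\bigvee_{j=1}^m\exists w_j\,\Big(w_j\prec v_j\ \wedge\ \exists w_{j+1}\cdots\exists w_m\ \varphi(v_1,\dots,v_{j-1},w_j,\dots,w_m)\Big).
$$
This says that some tuple lexicographically smaller than $\bar v$ satisfies $\varphi$. Hence
$$
\sum_{i=1}^r\ \Sigma\bar v_i.\,\Big(\varphi_i\wedge\Big(\varphi_i^{\prec}\vee\bigvee_{h<i}\exists\bar v_h\,\varphi_h\Big)\Big)\tag{3}
$$
counts the solutions that have a smaller solution. The order is linear, so their number is $\max(f(\mathfrak A)-1,0)$. By Lemma 2, applied from the innermost quantifier outwards, the formula in each summand of (3) is equivalent to an $\mathcal L$-formula. $\square$

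## 4. TotP and approximation

**Proof of (c).** Fix $f$ as in (2). Given $\mathfrak A$, encode each solution $(i,\bar a)$ as a bit string. Write $i$ and the elements in $\bar a$ in fixed-width binary fields, then the characteristic vectors of the relations in $\bar a$. Pad with zeros to a common length $N$, polynomial in $|A|$. The set $U\subseteq\{0,1\}^N$ of these codes has size $f(\mathfrak A)$.

A *cube* is a subset of $\{0,1\}^N$ specified by fixing some of the bits. We express $U$ as a union of cubes. Write $\varphi_i=\exists\bar y_i\,\psi_i$, and consider each of the polynomially many choices of $i$ and of values for the element variables in $\bar v_i$ and $\bar y_i$. Each input formula in $\psi_i$ now has a truth value, computable in polynomial time by exhaustive search. Each atom $X(\bar t)$ refers to one bit of the code, so $\psi_i$ depends on a bounded number of bits.

For each setting of those bits that makes $\psi_i$ true, list the cube that fixes those bits, the binary fields and the padding accordingly. This produces, in polynomial time, cubes $C_1,\dots,C_M$ whose union is $U$.

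If $M=0$, then $f(\mathfrak A)=0$; the TotP machine halts and the FPRAS returns 0. Assume now that $M\ge1$.

*TotP.* A bit string is a prefix of a member of $U$ exactly when it is consistent with some $C_j$, which can be tested in polynomial time. The machine first branches in two. One branch halts. The other writes a member of $U$ bit by bit, always keeping a prefix of a member of $U$, and branches exactly when both next bits are possible. There are $|U|+1$ runs.

*FPRAS.* Consider the pairs $(j,z)$ with $z\in C_j$. Their number is $W=\sum_j|C_j|\le M|U|$. Call a pair *good* if $j$ is the least index with $z\in C_j$. Exactly $|U|$ pairs are good. Number the pairs from 1 to $W$, first by $j$ and then by the free bits of $z$. A pair can be recovered from its number, and tested for goodness, in polynomial time.

Let $K$ be the power of two with $W\le K<2W$. A trial draws a uniform number from $\{1,\dots,K\}$ and succeeds if it is the number of a good pair. The success probability is $p=|U|/K\ge1/(2M)$. Let $\hat p$ be the fraction of successes in $T=\lceil32M/\varepsilon^2\rceil$ independent trials. Its variance is at most $p/T$, so Chebyshev's inequality gives
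$$
\Pr\Big[\,|\hat p-p|>\frac{\varepsilon p}{2}\,\Big]\le\frac{4}{T\varepsilon^2p}\le\frac14 .
$$
Thus $K\hat p$ is within $\varepsilon|U|/2$ of $|U|$ with probability at least $3/4$. Return an integer nearest to $K\hat p$. Since $|U|$ is an integer, rounding at most doubles the error. $\square$

This completes the proof of the theorem.

## 5. Remarks

**An example.** For unary $X$, the expression $\Sigma X.\top$ defines $2^{|A|}$. The construction turns it into $\Sigma X.\,\exists u\,X(u)$, which defines $2^{|A|}-1$. A second application gives, after simplification, $\Sigma X.\,\exists y\,\exists u\,(X(u)\wedge y<u)$, which defines $2^{|A|}-2$.

**The class #Σ₁.** Expression (3) has the same number of blocks as (2). The functions defined by a single $\Sigma_1$-block form the class $\#\Sigma_1$ of [6]. Hence $\#\Sigma_1$ is also closed under subtraction by one, although it is not closed under sum [1, §5.2].
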